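# A short proof of the Gukov–Manolescu conjecture for positive braid knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that the trace of the large color $R$-matrix along a positive braid resums the large color expansion of the colored Jones polynomials. The difficulty is that the trace is a series at $x=\infty$, while the expansion is defined at $x=1$. Between these two points, at $q=1$, the weights of a positive braid are probabilities. An estimate for a single random walker then shows that the trace converges along the whole segment, to every order in $\log q$, and the identity theorem finishes the proof.

## 1. The theorem

Let $K$ be a knot and $\Delta$ its symmetric Alexander polynomial, with $\Delta(1)=1$. Let $J_n(q)$ be its colored Jones polynomial for the $n$-dimensional representation, normalized to be $1$ for the unknot. Throughout, $t=x^{-1}$.

The *large color expansion* of Melvin, Morton and Rozansky [MM, BG, R] is the series
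$$\sum_{d\ge0}M_d(t)\,h^d,\qquad M_d=\frac{P_d(x)}{d!\,\Delta(x)^{2d+1}},\quad P_d\in\mathbb Z[x+x^{-1}],$$
defined by
$$J_n(e^h)=\sum_{d\ge0}M_d(e^{-nh})\,h^d\quad\text{in }\mathbb C[[h]],\quad\text{for all }n\ge1. \tag{1}$$
Gukov and Manolescu [GM, Conjecture 1.5] conjectured that $(x^{1/2}-x^{-1/2})\sum_d M_dh^d$ is the expansion at $q=e^h$ of a knot invariant $F_K(x,q)$, a series with integer coefficients.

Let $V$ have basis $v^0,v^1,\dots$. The *large color $R$-matrix* [P1], with its framing factor removed, is
$$\check R(v^i\otimes v^j)=\sum_{k=0}^i (qt)^{\frac{1+j-(i-k)}2}\,S(i,j,k)\;v^{j+k}\otimes v^{i-k}, \tag{2}$$
where
$$S(i,j,k)=\binom ik_{\!q}\,(tq^{j+1})^{i-k}\prod_{m=1}^k(1-tq^{j+m}).$$
Here $\binom ik_q\in\mathbb Z[q]$ is the Gaussian binomial coefficient, which is $q^{k(i-k)/2}$ times the symmetric one used in [P1].

Now let $K$ be the closure of a positive braid word $\beta$ with $N$ strands and $c$ crossings. Since $K$ is connected, every generator $\sigma_1,\dots,\sigma_{N-1}$ occurs in $\beta$, and the permutation of $\beta$ is an $N$-cycle. So $g=(c-N+1)/2$ is a nonnegative integer.

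Let $\sigma_\ell$ act on $V^{\otimes N}$ by $\check R$ in positions $\ell,\ell+1$. A *configuration* is a vector $a\in\mathbb Z_{\ge0}^N$ **with $a_1=0$**. Write $|a|=\sum a_\ell$, and let $\beta_{aa}$ be the diagonal entry of $\beta$ at $v^{a_1}\otimes\dots\otimes v^{a_N}$. The reduced quantum trace is
$$Z(t,q)=\sum_{w\ge0}T_w(t,q),\qquad T_w=(qt)^{-\frac{N-1}2}\,q^{-w}\sum_{|a|=w}\beta_{aa}. \tag{3}$$
If we put $t=q^{-n}$ and use only $v^0,\dots,v^{n-1}$, then (2) and (3) become the standard $R$-matrix definition of $J_n(q)$; see [KM] and [R, §2].

**Theorem** (Park [P1, Theorem 1]). *Let $K$ be a positive braid knot. The sum (3) converges in $\mathbb Z[q][[t]]$ and depends only on $K$. With each $M_d$ expanded at $t=0$,*
$$Z(t,e^h)=\sum_{d\ge0}M_d(t)\,h^d. \tag{4}$$
*Thus the Gukov–Manolescu conjecture holds for $K$, with $F_K^-(x,q)=(x^{1/2}-x^{-1/2})\,Z(x^{-1},q)$.*

Since $M_d$ is symmetric under $x\leftrightarrow x^{-1}$, the corresponding series at $x=0$ is $F_K^+(x,q)=-F_K^-(x^{-1},q)$. The balanced series used in [GM] is the average of the two.

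## 2. Earlier proofs and what is new

The substance of the theorem is (4). Equation (1) describes $M_d$ through its Taylor series at $t=1$, whereas $Z$ is a series at $t=0$. Formal convergence at both points does not connect them. For example, the polynomials $(1-t^m)^m$ tend formally to $1$ at $t=0$ and to $0$ at $t=1$.

Park's first proof [P1] obtains convergence from a degree bound and invariance from results on transverse knots, and it refers to Rozansky [R] for (4). What it needs there is the computation inside Rozansky's proof, which has four steps:

1. Deform the $R$-matrix by independent parameters at every crossing.
2. Express each order in $h$ as a differential operator in these parameters.
3. Evaluate the deformed trace as an inverse determinant.
4. Identify that determinant through the Burau representation.

Park's second proof [P2] also covers homogeneous braids, and it observes that invariance follows from (4). Its specialization to positive braids is the simplest earlier proof I know. It still proves (4) with Rozansky's parametrized $R$-matrices and a determinant formula. The later papers [OSSS, P3, PS] build on [P2]. The recent analysis of the state sum in [GW] also uses deformation parameters, MacMahon's master theorem and the Burau representation.

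**What is new** is the proof of (4). All four steps above are replaced by one elementary inequality, Lemma 3, and the trace is never evaluated. The proof uses only the definitions in §1 and basic complex analysis.

The large color expansion is the object the conjecture is about, and I take it as given, as the conjecture does. I use only its defining identity (1) and the fact that each $M_d$ is meromorphic and regular at $t=1$. These facts hold for all knots and say nothing about $Z$. They enter only in the final comparison, after the continuation from $t=1$ to $t=0$ has been constructed.

The bowling picture below is due to Jones [J] for one ball. Versions with many balls appear in Lin–Wang [LW] and Bigelow [B]. Lemma 1 is a variant of Park's degree bound, and Lemma 2 goes back to [R, §2]. Both are proved here in full.

## 3. The trace as a bowling game

Regard the $N$ positions of the braid as lanes, and bowl numbered balls along them. At a crossing $\sigma_\ell$, the understrand leads from lane $\ell+1$ to lane $\ell$, and the overstrand leads from lane $\ell$ to lane $\ell+1$.

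Balls on the understrand follow it. Balls on the overstrand cross one at a time, in the order of their numbers. Suppose that $m$ balls are currently on the understrand, including those that have just fallen. Then the next ball either

- **passes**, staying on the overstrand, with weight $tq^{m+1}$, or
- **falls** onto the understrand, with weight $1-tq^{m+1}$.

Suppose that $i$ balls arrive above and $j$ below, and that $k$ of them fall. The falls contribute $\prod_{m=1}^k(1-tq^{j+m})$. The passes contribute $(tq^{j+1})^{i-k}q^{e}$, where $e$ counts the pairs consisting of a fall and a later pass. The sum of $q^e$ over the choices of the $k$ falling balls is $\binom ik_q$. So the total weight is $S(i,j,k)$, however the balls are numbered.

Given a configuration $a$, place $a_\ell$ balls in lane $\ell$. A *run* is one trip of these balls through $\beta$, with all passes and falls specified. Its weight is the product of their weights. A run is *closed* if it ends with $a_\ell$ balls in lane $\ell$ for every $\ell$, not necessarily the same balls. Let $p_a(t,q)$ be the total weight of the closed runs.

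At the crossing just considered, $j$ balls move one lane left and $i-k$ move one lane right. A closed run has equally many left and right moves, so the prefactors in (2) multiply to $(qt)^{c/2}$. Hence
$$T_w=(qt)^g\,q^{-w}\sum_{|a|=w}p_a. \tag{5}$$

*Example.* For the trefoil $\beta=\sigma_1^3$, a run from $(0,w)$ is closed exactly when all balls fall at the second crossing and pass at the third. So
$$Z=qt\sum_{w\ge0}t^w(1-tq)\cdots(1-tq^w).$$
At $q=1$ this is a geometric series with ratio $t(1-t)$, which converges on a neighborhood of the whole segment $[0,1]$. We will show that such convergence holds for every $\beta$ and at every order in $h$.

## 4. Three lemmas

**Lemma 1.** *A closed run with $w$ balls has at least $w$ passes. Hence $T_w\in t^w\,\mathbb Z[q,t]$.*

*Proof.* Let $b_\ell$ be the largest number of balls that lie to the right of lane $\ell$ at any level of the braid. Then $b_1=w$ and $b_N=0$.

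Fix $\ell<N$. The number of balls to the right of lane $\ell$ changes only at crossings $\sigma_\ell$. There is such a crossing and the run is closed, so the maximum $b_\ell$ is attained just after one of them. At that level, lane $\ell+1$ holds exactly the balls that have just passed, and at most $b_{\ell+1}$ balls lie further right. So this crossing has at least $b_\ell-b_{\ell+1}$ passes.

Summing over $\ell$ gives at least $w$ passes. Each has weight divisible by $qt$, so (5) gives the second claim. ∎

**Lemma 2.** *For each $n\ge1$, the sum $\sum_wT_w(q^{-n},q)$ has finitely many nonzero terms and equals $J_n(q)$.*

*Proof.* By definition, $J_n$ is the contribution of the finitely many closed runs in which every edge of the diagram carries fewer than $n$ balls. Take any other closed run, and travel along $K$ from the start of lane $1$, where there are no balls. We visit every edge, so the number of balls on our strand eventually reaches $n$. This number increases only through falls, one at a time. The fall that raises it from $n-1$ to $n$ has weight $1-tq^n=0$. ∎

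**Lemma 3.** *There are $\varepsilon>0$ and $0<\rho<1$ such that, for every configuration $a$ with $|a|=w\ge1$ and all complex $t,h$,*
$$|p_a(t,e^h)|\le\rho^{\,w}\qquad\text{if}\quad \operatorname{dist}(t,[0,1])<\varepsilon\quad\text{and}\quad |h|\le\varepsilon/w.$$

*Proof.* **One ball.** Send a single ball for $N$ laps around the closed braid. Give each pass a constant weight $\alpha\ge0$ and each fall a constant weight $\gamma\ge0$. Say that a path *survives* if none of its laps ends in lane $1$. Let $f(\alpha,\gamma)$ be the total weight of the surviving paths, maximized over the starting lane. This is a continuous function.

From any starting lane, the following two paths do not survive.

- The path that always passes follows $K$. It ends some lap in lane $1$, because the permutation of $\beta$ is an $N$-cycle.
- The path that always falls never moves right. Since every generator occurs, it moves left at least once per lap until it reaches lane $1$, where it stays.

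For $(\alpha,\gamma)=(s,1-s)$ with $0\le s\le1$, the weights are probabilities, and at least one of these two paths has positive probability. So $f(s,1-s)<1$. By compactness there are $\delta>0$ and $0<\rho<1$ with
$$f(s+\delta,\,1-s+\delta)\le\rho^N\qquad\text{for all }s\in[0,1].$$

**Many balls.** Choose $\varepsilon>0$ so that $|te^z-s|\le\delta$ whenever $s\in[0,1]$, $|t-s|<\varepsilon$ and $|z|\le\varepsilon$. Given $t$ and $h$ as in the statement, pick $s\in[0,1]$ with $|t-s|<\varepsilon$, and put $q=e^h$.

With $w$ balls, every pass or fall has $m+1\le w$, so $|(m+1)h|\le\varepsilon$. Therefore
$$|tq^{m+1}|\le \alpha:=s+\delta,\qquad |1-tq^{m+1}|\le\gamma:=1-s+\delta.$$
It follows that $|p_a|\le\bar p_a$, where $\bar p_a$ is the total weight of the closed runs computed with the constant weights $\alpha,\gamma$.

With constant weights the balls do not interact: a run is a free choice of one path for each ball, and its weight is the product of the weights of these paths. Now $\bar p_a^{\,N}$ is the total weight of the $N$-lap runs that return to the configuration $a$ after every lap. Since $a_1=0$, all $w$ paths in such a run survive. Hence
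$$\bar p_a^{\,N}\le f(\alpha,\gamma)^w\le\rho^{Nw}.\qquad∎$$

## 5. Proof of the theorem

By Lemma 1, only finitely many closed runs contribute to each power of $t$, and $Z\in\mathbb Z[q][[t]]$.

**Continuation.** Write $T_w(t,e^h)=\sum_dT_{w,d}(t)\,h^d$, where the $T_{w,d}$ are polynomials. Let $U\subset\mathbb C$ be the open $\varepsilon$-neighborhood of $[0,1]$. For $w\ge1$, $t\in U$ and $|h|\le\varepsilon/w$, the factor $(qt)^gq^{-w}$ in (5) is bounded by a constant $C$ independent of $w$. The sum in (5) has at most $(w+1)^N$ terms. Lemma 3 and Cauchy's inequality on the circle $|h|=\varepsilon/w$ give
$$|T_{w,d}(t)|\le C\,(w+1)^N\,(w/\varepsilon)^d\,\rho^{\,w}\qquad(t\in U).$$
So for every $d$ the series
$$Z_d(t)=\sum_{w\ge0}T_{w,d}(t)$$
converges uniformly on $U$. By Weierstrass's theorem, $Z_d$ is holomorphic on $U$ and may be differentiated term by term. We apply this at the two ends of the segment.

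**At $t=0$.** The Taylor series of $Z_d$ is the formal sum of the $T_{w,d}$. This is the coefficient of $h^d$ in $Z(t,e^h)$.

**At $t=1$.** For every $n\ge1$ we have, in $\mathbb C[[h]]$,
$$\sum_dZ_d(e^{-nh})\,h^d=\sum_wT_w(e^{-nh},e^h)=J_n(e^h). \tag{6}$$
The first equality holds because each coefficient on the left is a finite linear combination of derivatives $Z_d^{(r)}(1)$, and these can be computed term by term. The second is Lemma 2.

**Comparison.** Expand $Z_d(e^{-u})-M_d(e^{-u})=\sum_r c_{d,r}u^r$. Subtracting (1) from (6) and taking the coefficient of $h^m$ gives
$$\sum_{r=0}^m c_{m-r,\,r}\,n^r=0\qquad\text{for all }n\ge1.$$
A polynomial with infinitely many roots is zero, so all $c_{d,r}$ vanish. Thus $Z_d=M_d$ near $t=1$. Since $U$ is connected, the identity theorem gives $Z_d=M_d$ on $U$, and in particular near $t=0$. This proves (4).

Finally, the right side of (4) depends only on $K$. Each coefficient of $Z$ as a series in $t$ is a polynomial in $q$, and so is determined by its expansion at $q=e^h$. Hence $Z$ depends only on $K$. ∎
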